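\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sM}{{\mathcal{M}}}
\newcommand{\fm}{{\mathfrak{m}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the Cerveau--Lins Neto theorem in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cerveau and Lins Neto proved that a germ of a codimension one holomorphic
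foliation tangent to a real-analytic hypersurface has a meromorphic first
integral. We determine how far this theorem extends to foliations and
real-analytic sets of arbitrary codimension. A foliation tangent to a generic
real-analytic subvariety of $\C^n$ of codimension $k$ has $k$ independent
meromorphic first integrals if the Segre variety at the origin has dimension
$n-k$ or $n$. In particular, every foliation tangent to a real-analytic
hypersurface, Levi-flat or not, has a nonconstant meromorphic first integral.
For each intermediate degree of degeneracy we construct a Levi-flat subvariety
whose Levi foliation extends holomorphically and has no nonconstant meromorphic
first integral. The basic example is a polynomial vector field in $\C^3$ with
an isolated singularity.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

A generic real-analytic Levi-flat submanifold $M \subset \C^n$ of codimension
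$k$ is given in suitable local coordinates by $\Im z_1=\dots=\Im z_k=0$. Its
Levi foliation therefore extends to a holomorphic foliation with the $k$ first
integrals $z_1,\dots,z_k$. At a singular point of $M$ there are no such
coordinates. Even when the Levi foliation extends, it is not clear that any
first integral survives.

Take for example the cone $\Im (z_1\bar z_2)=0$ in $\C^2$. It is a union of
leaves of the radial foliation, which has the meromorphic first integral
$z_1/z_2$ but no nonconstant holomorphic one. The difference from the smooth
case shows in the Segre variety at the origin, which is all of $\C^2$ instead
of a curve. The product of $e$ such cones and $k-e$ real hyperplanes is
Levi-flat of codimension $k$, and the dimension of its Segre variety at the
origin is too large by $e$. For every $e=0,\dots,k$, this model still has $k$
independent meromorphic first integrals. We will see that the model reflects
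the general situation only when $e=0$ or $e=k$.

Throughout, $M$ is an irreducible germ at $0\in\C^n$ of a real-analytic
subvariety of real codimension $k\geq 1$. We assume that $M$ is
\emph{generic}, that is, it is a generic submanifold at most of its regular
points of top dimension. A holomorphic foliation is \emph{tangent} to $M$ if
its leaves through such points lie locally in $M$. The Segre variety $\Sigma_0$
of $M$ at the origin has dimension at least $n-k$, and we call
\begin{equation}
e=\dim \Sigma_0-(n-k)\in\{0,1,\dots,k\}
\end{equation}
the \emph{Segre defect} of $M$. Precise definitions are in
Section~\ref{section:prelim}.

Segre varieties were brought to the study of singular Levi-flat hypersurfaces
by Burns--Gong~\cite{BG}. The basic integrability theorem is due to
Cerveau--Lins Neto~\cite{CLN}: a germ of a codimension one holomorphic
foliation tangent to a real-analytic hypersurface has a nonconstant meromorphic
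first integral. Brunella~\cite{Br12} found a geometric proof based on Segre
varieties. Bretas--Fern\'andez-P\'erez--Mol~\cite{BFM} adapted it to Levi-flat
sets that are hypersurfaces in a complex variety smooth in codimension one.
For related work see Brunella~\cite{Br07}, Shafikov--Sukhov~\cite{SS},
Pinchuk--Shafikov--Sukhov~\cite{PSS}, and Sc\'ardua~\cite{Sc}. In all these
integrability results the leaves have real codimension one in $M$. To our
knowledge, the problem has remained open as soon as the leaves are smaller,
already for vector fields in $\C^3$.

The question is then the following. Does a foliation tangent to a
real-analytic set of codimension $k$ have $k$ meromorphic first integrals, or
at least one? Our main theorem gives the answer in terms of the Segre defect.

\begin{thm}\label{thm:main}
Fix integers $k\geq 1$ and $0\leq e\leq k$. Consider, in all dimensions $n$,
the germs $\sF$ of holomorphic foliations that are tangent to a generic
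real-analytic germ $M$ of codimension $k$ and Segre defect $e$.
The following are equivalent:
\begin{enumerate}
\item $e=0$ or $e=k$,
\item every such $\sF$ has $k$ independent meromorphic first integrals,
\item every such $\sF$ has a nonconstant meromorphic first integral, and
\item every such $\sF$ of codimension $k$ has a nonconstant meromorphic first
integral.
\end{enumerate}
\end{thm}

In (4), $M$ is Levi-flat and $\sF$ extends its Levi foliation. When $k=1$,
condition (1) is automatic. So for hypersurfaces, the theorem of Cerveau and
Lins Neto holds with no restriction on the codimension of the foliation.

\begin{cor}\label{cor:hyp}
A germ of a holomorphic foliation of any codimension that is tangent to a germ
of a real-analytic hypersurface has a nonconstant meromorphic first integral.
\end{cor}

The first case in which (1) fails is $k=2$, $e=1$. There is then a
counterexample in the lowest possible dimension, and its singularity is
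isolated.

\begin{thm}\label{thm:example}
In coordinates $(u,v,t)$ on $\C^3$, let $\delta=uv(u-v)$ and
\begin{equation}\label{eq:X}
\begin{split}
X={}&u(t+u-3v)\frac{\partial}{\partial u}
+v(t+v-3u)\frac{\partial}{\partial v}\\
&+\Bigl(t(5t-3u-3v)+4u^3(t-v)^3\bigl(6\delta^2v^2+\delta u\bigr)\Bigr)
\frac{\partial}{\partial t}.
\end{split}
\end{equation}
Then $X$ has an isolated singularity at the origin, and it is tangent to an
irreducible generic Levi-flat real-analytic germ of real dimension $4$. Every
germ at the origin of a meromorphic first integral of $X$ is constant.
\end{thm}

The vector field $X$ is a pullback of the first Painlev\'e equation. The
solution curves of such an equation passing near a given point form a complex
surface, in which the solutions through that point form a rational curve, see
\cite{FL23}. Falla Luza--Loray~\cite{FL22} showed that a neighborhood of a
rational curve can fail to have nonconstant meromorphic functions, and they
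suggested the Painlev\'e equations as a source of examples. We realize this
phenomenon in the space of leaves of an isolated singularity. The proof is
direct and does not use their theorem.

The paper is organized as follows. Section~\ref{section:prelim} fixes the
definitions. In Section~\ref{section:exist} we construct first integrals when
$e=0$ or $e=k$ and deduce Corollary~\ref{cor:hyp}. In Section~\ref{section:C3}
we prove Theorem~\ref{thm:example}. In Section~\ref{section:Cn} we extend the
example to all $0<e<k$, which completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries} \label{section:prelim}

We use standard facts on complex analytic sets as in \cite{Chirka}. The time
$\tau\in\C$ flow of a holomorphic vector field $X$ is written $\exp(\tau X)$.

\subsection{Complexification and Segre varieties}

The \emph{complexification} of a real-analytic germ $M$ at $0\in\C^n$ is the
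smallest complex analytic germ $\sM\subset\C^n_z\times\C^n_w$ that contains
$\{(z,\bar z): z\in M\}$. By Cartan~\cite{Cartan}, $\dim_\C\sM=\dim_\R M$, and
$\sM$ is irreducible if and only if $M$ is. The germ $\sM$ is invariant under
$(z,w)\mapsto(\bar w,\bar z)$, and $M=\{z:(z,\bar z)\in\sM\}$.

Let $M$ be irreducible of dimension $2n-k$, and let $M^*$ be the set of points
where $M$ is a real-analytic manifold of that dimension. Let
$I\subset\C\{z,w\}$ be the ideal of $\sM$, with generators
$\rho_1,\dots,\rho_m$. We represent $\sM$ by the common zero set of the
$\rho_j$ in $\Delta\times\Delta$, where $\Delta$ is a polydisc centered at the
origin. We take $\Delta$ so small that this set is an open part of an
irreducible analytic set. The two projections of $\sM$ are denoted by $\pi_z$
and $\pi_w$.

The lift of $M^*$ to $\sM$ is totally real of dimension $2n-k$. Hence no open
piece of it lies in a complex analytic set of smaller dimension. In
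particular, $(p,\bar p)$ is a regular point of $\sM$ for $p$ in a dense open
subset of $M^*$, and at such a point the image of $d\pi_z$ is $T_pM+iT_pM$.

\begin{defn}
The germ $M$ is \emph{generic} if $T_pM+iT_pM=\C^n$ at points $p\in M^*$
arbitrarily close to the origin. Equivalently, $\pi_z$ and $\pi_w$ have rank
$n$ on a dense open subset of the regular part of $\sM$.

The \emph{Segre variety} at the origin is $\Sigma_0=\{z:(z,0)\in\sM\}$. The
\emph{Segre defect} of a generic $M$ is $e=\dim_0\Sigma_0-(n-k)$.
\end{defn}

All components of all fibers of $\pi_z$ and $\pi_w$ have dimension at least
$n-k$, so $0\leq e\leq k$. Every irreducible hypersurface is generic.

\subsection{Tangent foliations and first integrals}

\begin{defn}
A germ of a holomorphic vector field $X=\sum a_j(z)\,\partial/\partial z_j$ is
\emph{tangent} to $M$ if $X(p)\in T^{1,0}_pM$ for all $p\in M^*$ near the
origin.
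\end{defn}

Let $X$ act on functions of $(z,w)$ through the variable $z$. Then
\begin{equation}\label{eq:tangent}
X \text{ is tangent to } M \quad\Longleftrightarrow\quad XI\subset I .
\end{equation}
Indeed, if $X$ is tangent and $\rho\in I$, then $X\rho$ vanishes on the lift of
$M^*$, and hence on $\sM$. Conversely, if $XI\subset I$, then the flow of $X$
in $z$ preserves $\sM$. By symmetry so does the conjugate flow in $w$, and so
$\exp(\tau X)$ preserves $M$ for small complex $\tau$.

A germ $\sF$ of a holomorphic foliation is given by finitely many holomorphic
vector fields that span an involutive distribution outside a proper analytic
set. It is tangent to $M$ if these vector fields are. If $M$ is generic, the
codimension of a tangent foliation is at least $k$. If it equals $k$, the
vector fields span $T^{1,0}M$ on a dense subset of $M^*$. In that case $M$ is
Levi-flat and $\sF$ extends the Levi foliation.

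A \emph{first integral} of $\sF$ is a meromorphic germ at the origin that is
annihilated by the vector fields of $\sF$. Meromorphic functions
$h_1,\dots,h_r$ are \emph{independent} if
$dh_1\wedge\dots\wedge dh_r\not\equiv0$.

\section{First Integrals from Segre Varieties} \label{section:exist}

By \eqref{eq:tangent}, the fiber $\{w:(z,w)\in\sM\}$ does not change when $z$
moves along a leaf. Following Brunella~\cite{Br12}, we look for first integrals
among the invariants of this fiber. When $e=0$, his argument with symmetric
functions carries over.

\begin{prop}\label{prop:e0}
Let $M$ be generic of codimension $k$ and Segre defect $0$. Then there are $k$
independent holomorphic germs that are annihilated by every vector field
tangent to $M$.
\end{prop}

\begin{proof}
By symmetry, $\{w:(0,w)\in\sM\}$ has dimension $n-k$ at the origin. Choose
linear coordinates $w=(w',w'')\in\C^{n-k}\times\C^k$ so that the origin is
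isolated in its intersection with $\{w'=0\}$. For suitable polydiscs $U$, $U'$,
$U''$, the projection of $\sM\cap(U\times U'\times U'')$ to $U\times U'$ is a
finite branched covering. Off the branch locus, $\sM$ is locally a disjoint
union of graphs $w''=\varphi_j(z,w')$, $j=1,\dots,\nu$. Consider
\begin{equation}
P(z,w';\lambda,T)=\prod_{j=1}^{\nu}\bigl(T-\lambda\cdot\varphi_j(z,w')\bigr)
\end{equation}
as a polynomial in $(\lambda,T)\in\C^k\times\C$. Its coefficients
$c_\alpha(z,w')$ are bounded, so they extend holomorphically to $U\times U'$.

If $X$ is tangent to $M$, its flow preserves the graphs, so $X\varphi_j=0$ for
$(z,w')$ near the origin. Hence $Xc_\alpha=0$. By the identity theorem, $X$
annihilates $c_\alpha(\cdot,w')$ for every $w'\in U'$.

Choose $(z,w')$ off the branch locus so that $\pi_w$ has rank $n$ at the
corresponding point of the first graph. Then $d_z\varphi_1$ has rank $k$ there.
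For generic $\lambda$, the number $\lambda\cdot\varphi_1$ is a simple root of
$P$. Differentiating $P(z,w';\lambda,\lambda\cdot\varphi_1)=0$ shows that
$\lambda\cdot d_z\varphi_1$ lies in the span of the $d_zc_\alpha$. Thus $k$ of
the functions $c_\alpha(\cdot,w')$ are independent.
\end{proof}

When $e=k$, every fiber passes through $w=0$. In \cite{Br12} the fibers are
plane curves, and they are separated by blowing up that point. We use instead
the jets of their ideals, which make sense in any dimension and codimension.

\begin{prop}\label{prop:ek}
Let $M$ be generic of codimension $k$ and Segre defect $k$. Then there are $k$
independent meromorphic germs that are annihilated by every vector field
tangent to $M$.
\end{prop}

\begin{proof}
The hypothesis says that $\Delta\times\{0\}\subset\sM$. Let $\fm$ be the
maximal ideal of $\C\{w\}$. For $z\in\Delta$, let $I_z\subset\C\{w\}$ be the
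ideal generated by the $\rho_j(z,\cdot)$, and let $V_N(z)$ be its image in
$\C\{w\}/\fm^N$. This image is the column space of the holomorphic matrix
$A_N(z)$ whose columns are the classes of $w^\alpha\rho_j(z,w)$,
$|\alpha|<N$. Let $S_N\subset\Delta$ be the proper analytic set where the rank
of $A_N$ drops. Then $V_N$ is a holomorphic map from $\Delta\setminus S_N$ to a
Grassmannian. The ratios of its Pl\"ucker coordinates are ratios of minors of
$A_N$, so they are meromorphic on $\Delta$. Let $\sH$ be the set of all these
ratios, for all $N$.

If $X$ is tangent to $M$, then \eqref{eq:tangent} gives $XA_N=A_NB_N$ near the
origin, with $B_N$ a holomorphic matrix. Hence $V_N$ is constant along the flow
of $X$, and $X$ annihilates $\sH$. Let $h_1,\dots,h_r$ be a maximal independent
family in $\sH$. We suppose that $r<k$ and derive a contradiction.

Let $Z\subset\sM$ be the analytic set of points where $\sM$ is singular or
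$\pi_w$ has rank less than $n$. As $M$ is generic, $\dim Z<2n-k$. Apply Sard's
theorem to $\pi_z$ on the strata of $Z$. It shows that for almost every
$z\in\Delta$, the set $Z_z=\{w:(z,w)\in Z\}$ is empty or has dimension less
than $n-k$. Choose such a point $z_0$ outside all the $S_N$, and so that
$h_1,\dots,h_r$ are holomorphic with independent differentials at $z_0$. Let
$\Lambda$ be a small connected piece of their common level manifold through
$z_0$. It has dimension $n-r$.

By maximality, $dh\wedge dh_1\wedge\dots\wedge dh_r\equiv0$ for all $h\in\sH$.
So $V_N$ is constant on $\Lambda\setminus S_N$, which is connected and dense in
$\Lambda$. By continuity of $A_N$, we get $V_N(z)\subset V_N(z_0)$ for all
$z\in\Lambda$ and all $N$. Krull's intersection theorem now gives
\begin{equation}\label{eq:krull}
I_z\subset\bigcap_N\,(I_{z_0}+\fm^N)=I_{z_0}\qquad\text{for all } z\in\Lambda .
\end{equation}

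Since $(z_0,0)\in\sM$, the fiber $\{w\in\Delta:(z_0,w)\in\sM\}$ has an
irreducible component $C$ through the origin, and $\dim C\geq n-k$. For
$z\in\Lambda$, the functions $\rho_j(z,\cdot)$ vanish on $C$ near the origin by
\eqref{eq:krull}, and hence on all of $C$. Thus $\Lambda\times C\subset\sM$.
For every $w\in C$, the fiber of $\pi_w$ then has dimension at least $n-r>n-k$
at $(z_0,w)$. So $C\subset Z_{z_0}$, which contradicts the choice of $z_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Replace the hypersurface by an irreducible component of dimension $2n-1$. Its
Segre defect is $0$ or $1$, so one of the two propositions applies.
\end{proof}

\section{A Foliation Without First Integrals in \texorpdfstring{$\C^3$}{C3}}
\label{section:C3}

In this section $z=(u,v,t)$, and $X$ is the vector field \eqref{eq:X}.

\subsection{The vector field}

Recall that $\delta=uv(u-v)$, and put
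\begin{equation}\label{eq:xyp}
x=\delta u,\qquad y=\delta v,\qquad f=u(t-v),\qquad g=v(t-u),\qquad p=g/f .
\end{equation}
We also write $(x,y,p)$ for the coordinates on the target $\C^2\times\bP^1$ of
this rational map. There, the first Painlev\'e equation $y''=6y^2+x$
corresponds to the vector field
\begin{equation}
D=\frac{\partial}{\partial x}+p\frac{\partial}{\partial y}
+(6y^2+x)\frac{\partial}{\partial p}.
\end{equation}

\begin{lemma}\label{lemma:X}
The origin is an isolated zero of $X$, and
\begin{equation}\label{eq:push}
Xx=4\delta f,\qquad Xy=p\,Xx,\qquad Xp=(6y^2+x)\,Xx .
\end{equation}
That is, $X/Xx$ is the pullback of $D$.
\end{lemma}

\begin{proof}
Write $X=X_0+4f^3(6y^2+x)\,\partial/\partial t$, where $X_0$ is the quadratic
part. The components of $X_0$ are $u$, $v$, $t$ multiplied by the linear forms
whose coefficients are the rows of
\begin{equation}
\begin{pmatrix}1&-3&1\\-3&1&1\\-3&-3&5\end{pmatrix}.
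\end{equation}
The principal minors of this matrix are $1,1,5,-8,8,8,-16$. None is zero, so
$X_0$ vanishes only at the origin. Hence $\|X(z)\|\geq c\|z\|^2$ near the
origin for some $c>0$.

We have $X(u-v)=(u-v)(t+u+v)$, and so $X\delta=(3t-u-v)\delta$. Therefore
$Xx=4(t-v)x=4\delta f$ and $Xy=4(t-u)y=4\delta g$. Next,
$X_0(t-v)=(t-v)(5t+v-3u)$, which gives $X_0f=(6t-2u-2v)f$. By the symmetry of
$X_0$ in $u$ and $v$, also $X_0g=(6t-2u-2v)g$. Thus $X_0p=0$. Finally,
$\partial p/\partial t=(vf-ug)/f^2=\delta/f^2$, and so
$Xp=4\delta f\,(6y^2+x)$.
\end{proof}

To include the slope $p=\infty$, we parametrize the solutions of the Painlev\'e
equation. For $q,V\in\C^2$, let $\gamma_{q,V}(\tau)=(x(\tau),y(\tau))$ be the
solution of
\begin{equation}\label{eq:spray}
\ddot x=0,\qquad \ddot y=(6y^2+x)\,\dot x^2
\end{equation}
with initial point $q$ and initial velocity $V$. If $\dot x\neq0$, then
$(x,y,\dot y/\dot x)$ traces an integral curve of $D$. Since
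$\gamma_{q,V}(\tau)=\gamma_{q,\tau V}(1)$, the map $V\mapsto\gamma_{q,V}(1)$ is
defined near $V=0$, and its derivative there is the identity. Let $L(q,q')$ be
its inverse. This is a holomorphic germ at the origin of $\C^2\times\C^2$, and
$\gamma_{q,L(q,q')}$ goes from $q$ to $q'$ in time $1$. Let
\begin{equation}
J(q,q')=\int_0^1 y\,\dot x\,d\tau
\end{equation}
along this arc. The germ $J$ is holomorphic with real Taylor coefficients.
Reversing the arc shows that $J(q',q)=-J(q,q')$.

For $z\in\C^3$, write $q(z)=(x,y)$ and $V(z)=(f,g)$ as in \eqref{eq:xyp}. We
abbreviate $L(q(z),q(w))$ to $L(z,w)$, and likewise for $J$.

\subsection{The Levi-flat set}

Let $\Gamma(z,\tau)=(z,\exp(\tau X)z)$, and let $I\subset\C\{z,w\}$ be the
ideal of all germs $\rho$ with $\rho\circ\Gamma=0$. This ideal is prime. Its
zero set $\sM$ is the smallest analytic germ that contains the image of
$\Gamma$.

\begin{prop}\label{prop:M}
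The germ $\sM$ has dimension $4$. It is the complexification of an irreducible
generic real-analytic germ $M\subset\C^3$ of codimension $2$, and $X$ is
tangent to $M$. Moreover, with $X$ acting in the variable $z$,
\begin{equation}\label{eq:XJ}
XJ+(y\,Xx)(z)\in I .
\end{equation}
\end{prop}

\begin{proof}
Exchanging the two components of $\Gamma(z,\tau)$ gives
$\Gamma(\exp(\tau X)z,-\tau)$. So $I$ is invariant under the exchange of $z$
and $w$. If $X_w$ denotes $X$ acting in $w$, then
$(X_w\rho)\circ\Gamma=\partial_\tau(\rho\circ\Gamma)$. Hence $X_wI\subset I$,
and by symmetry $XI\subset I$.

Put $R(z,w)=\det\bigl(V(z),L(z,w)\bigr)$. We claim that
\begin{equation}\label{eq:RJ}
R\circ\Gamma=0,\qquad
J\circ\Gamma(z,\tau)=\int_0^\tau(y\,Xx)\bigl(\exp(\tau'X)z\bigr)\,d\tau' .
\end{equation}
By the identity theorem, it suffices to check this near a point $(z_0,0)$ with
$z_0$ small and $(\delta f)(z_0)\neq0$. There $x$ is a coordinate along the
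orbit of $z$. By \eqref{eq:push}, $q$ maps the orbit into the solution of the
Painlev\'e equation through $q(z)$ with slope $p(z)$, that is, into the curve
$\gamma_{q(z),V(z)}$. So for $w=\exp(\tau X)z$, the vector $L(z,w)$ is a
multiple of $V(z)$, and $J(z,w)$ is the integral of $y\,dx$ along the orbit.
This proves \eqref{eq:RJ}. Differentiating the second identity in $\tau$ gives
$X_wJ-(y\,Xx)(w)\in I$. Exchanging $z$ and $w$ and using the antisymmetry of
$J$, we obtain \eqref{eq:XJ}.

The map $\Gamma$ is an immersion where $z\neq0$, so $\dim\sM\geq4$. For the
reverse inequality, note that the germ $\delta(z)\delta(w)(x(z)-x(w))$ is not
in $I$. It is therefore nonzero on a dense open subset of $\sM$, and on that
subset $L(z,w)\neq0$. The vector $L(z,w)$ depends only on the first two
coordinates of $z$ and of $w$. Furthermore,
\begin{equation}
V(z)=t\,(u,v)-uv\,(1,1),
\end{equation}
and the vectors $(u,v)$ and $uv(1,1)$ are linearly independent when
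$\delta\neq0$. So the equation $R(z,w)=0$ has at most one solution $t$. In the
same way, $R(w,z)=0$ determines the third coordinate of $w$. Both equations
hold on $\sM$. Thus a dense open subset of $\sM$ projects injectively to
$\C^4$, and $\dim\sM=4$.

Define $M=\{z:(z,\bar z)\in\sM\}$. Let $a\in\R^3$ and $\theta\in\R$ be small,
and let $z=\exp(i\theta X)a$. As $X$ has real coefficients,
$\bar z=\exp(-2i\theta X)z$, and so $z\in M$. The map $(a,\theta)\mapsto z$ is
an immersion at $(a,0)$ for $a\neq0$. Hence $\dim_\R M\geq4$. The
complexification of $M$ lies in the irreducible $4$-dimensional germ $\sM$, so
it equals $\sM$. It follows that $M$ is irreducible of dimension $4$. It is
generic because $\pi_z\circ\Gamma$ has rank $3$, and $X$ is tangent to it by
\eqref{eq:tangent}.
\end{proof}

\subsection{Nonexistence of first integrals}

Let $K$ be the field of meromorphic germs in $x$ at $0\in\C$. Then $D$ is a
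derivation of $K[y,p]$. The next lemma is classical. It goes back to Kolchin
and Kovacic, and it underlies the irreducibility theorems of
Nishioka~\cite{Nishioka} and Umemura~\cite{Umemura}. We include the short
proof.

\begin{lemma}\label{lemma:darboux}
If a nonzero $A\in K[y,p]$ divides $DA$, then $A\in K$.
\end{lemma}

\begin{proof}
Give $y$ weight $2$, $p$ weight $3$, and $K$ weight $0$. The part
$D_1=p\,\partial_y+6y^2\partial_p$ of $D$ raises weights by one, and $D-D_1$
does not raise them. Let $E=p^2-4y^3$. We need two facts about a weighted
homogeneous $G\in K[y,p]$:
\begin{enumerate}
\item[(a)] if $D_1G=0$, then $G\in K\cdot E^j$ for some $j\geq0$, and
\item[(b)] if $D_1G=(\alpha+\beta y)E^j$ with $\alpha,\beta\in K$, then
$\alpha=\beta=0$.
\end{enumerate}
As $D_1$ is $K$-linear and defined over $\C$, it suffices to prove them for
complex coefficients. Parametrize the curve $E=1$ by $(\wp,\wp')$, where $\wp$
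is the Weierstrass function with $\wp'^2=4\wp^3+1$. Along this curve $D_1$ is
the derivative. In (b), the elliptic function $G(\wp,\wp')$ has derivative
$\alpha+\beta\wp$. It thus has at most one simple pole per period, so it is
constant, and $\alpha=\beta=0$. In (a), $G$ equals a constant $c$ on the curve.
The weighted action of the sixth roots of unity preserves the curve, so either
$c=0$ or the weight of $G$ is $6j$ for some $j$. By homogeneity, $G=0$ or
$G=cE^j$.

Now let $DA=cA$. The weight of $c$ is at most $1$, so $c\in K$. The top part of
$A$ is then killed by $D_1$. After dividing $A$ by an element of $K$, we may
assume by (a) that this part is $E^j$. Suppose $j\geq1$. The polynomial
$\widetilde E=E-2xy$ satisfies $D\widetilde E=-2y$. Write $A=\widetilde E^j+B$,
where $B$ has weight less than $6j$. Then
\begin{equation}
DB=c\widetilde E^j+cB+2jy\widetilde E^{j-1}.
\end{equation}
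The terms of weight $6j$ give $c=0$ by (b). So $DB$ has weight $6j-4$, and the
weight $N$ of $B$ satisfies $6j-5\leq N<6j$. If $N>6j-5$, then $D_1$ kills the
top part $B_N$. This contradicts (a), as $6$ does not divide $N$. If $N=6j-5$,
then $D_1B_N=2jyE^{j-1}$, which contradicts (b). Hence $j=0$.
\end{proof}

The parameter $\lambda$ in the next two statements is needed only in
Section~\ref{section:Cn}.

\begin{lemma}\label{lemma:global}
Let $\lambda\in\C$, and let $H$ be meromorphic near $\{0\}\times\bP^1$ in
$\C^2\times\bP^1$. If $DH=\lambda yH$, then $H$ is constant.
\end{lemma}

\begin{proof}
Let $K'$ be the field of meromorphic germs in $(x,y)$ at the origin. A
meromorphic function on the product of a polydisc and $\bP^1$ is rational in
the last variable, with meromorphic coefficients. So $H\in K'(p)$. Expand
$H=\sum_j r_jp^{-j}$ at $p=\infty$, where $r_j\in K'$ and $r_j=0$ for $j$ very
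negative. The equation becomes
\begin{equation}
\partial_yr_{j+1}=\lambda yr_j-\partial_xr_j+(j-1)(6y^2+x)\,r_{j-1}.
\end{equation}
The kernel of $\partial_y$ on $K'$ is $K$. By induction, every $r_j$ lies in
$K[y]$.

Write $BH=A$ with $A,B\in K'[p]$ and $B\neq0$. Choose a $K(y)$-linear map
$\ell\colon K'\to K(y)$ that is nonzero on some coefficient of $B$. Applying
$\ell$ to the coefficients of the powers of $p$ gives $\ell(B)H=\ell(A)$. Hence
$H\in K(y,p)$.

If $H\neq0$, we may therefore write $H=A/B$ with $A,B\in K[y,p]$ coprime. From
$B\,DA-A\,DB=\lambda yAB$ we see that $A$ divides $DA$ and $B$ divides $DB$. By
Lemma~\ref{lemma:darboux}, $H\in K$. The equation now reads
$H'(x)=\lambda yH(x)$, which forces $H'=0$.
\end{proof}

It remains to pass from a germ on $\C^3$ to a function near the whole line
$\{0\}\times\bP^1$. The image of a small ball under \eqref{eq:xyp} is not a
neighborhood of that line, and we reach the missing points by moving along
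solutions.

\begin{prop}\label{prop:none}
Let $\lambda\in\C$, and let $h$ be a nonzero meromorphic germ at $0\in\C^3$
such that
\begin{equation}\label{eq:twisted}
Xh=\lambda\,y\,(Xx)\,h .
\end{equation}
Then $h$ is constant and $\lambda=0$.
\end{prop}

\begin{proof}
It suffices to show that $h$ is constant. Suppose it is not. The functions $x$,
$y$, $p$ are invariant under $z\mapsto iz$. By Lemma~\ref{lemma:X}, so are
$X/Xx$ and the equation \eqref{eq:twisted}. Split $h=h_0+h_1+h_2+h_3$, where
$h_j(iz)=i^jh_j(z)$. Each $h_j$ solves \eqref{eq:twisted}, and one of them is
nonconstant. Replacing $h$ by the fourth power of that one, and $\lambda$ by
$4\lambda$, we may assume that $h(iz)=h(z)$.

Let $W=\{(m,p)\in\C\times\bP^1: m\neq0,1,\ p\neq m\}$, and define
$\Psi\colon\C\times W\to\C^3$ by
\begin{equation}
\Psi(u,m,p)=\Bigl(u,\ mu,\ mu\,\frac{p-1}{p-m}\Bigr).
\end{equation}
This holomorphic map sends $\{u=0\}$ to the origin and is an open embedding for
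$u\neq0$. Its composition with \eqref{eq:xyp} is
$(u,m,p)\mapsto(x,mx,p)$, where $x=m(1-m)u^4$. The function $h\circ\Psi$ is
meromorphic near $\{0\}\times W$ and invariant under $u\mapsto iu$. It is
therefore a meromorphic function $\tilde h(x,m,p)$ near $\{0\}\times W$, and it
is nowhere locally constant. Where $x\neq0$ and $p\neq\infty$, we may use
$y=mx$ as a coordinate in place of $m$, and then $D\tilde h=\lambda y\tilde h$.

Fix $p_0\in\bP^1$, and let $\Omega=\C\setminus\{0,1,p_0\}$. For $p$ near $p_0$,
choose a nonzero vector $V_p$ of slope $p$ that depends holomorphically on $p$.
For $\zeta=(q,p)$ near $\zeta_0=(0,p_0)$, consider the curve $\gamma_{q,V_p}$.
When $\zeta=\zeta_0$, it crosses each line $y=mx$, $m\in\Omega$, transversally
at time $0$. By the implicit function theorem, the crossing time
$\tau(\zeta,m)$ is holomorphic near $\{\zeta_0\}\times\Omega$. Let $\hat x$ and
$\hat p$ be the first coordinate and the slope of the curve at that time, and
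set
\begin{equation}\label{eq:H}
H(\zeta,m)=\tilde h(\hat x,m,\hat p)\,
\exp\Bigl(-\lambda\int_0^{\tau(\zeta,m)}y\,\dot x\,d\tau\Bigr).
\end{equation}
If $q=(x,mx)$, then $\tau=0$ and $(\hat x,m,\hat p)=(x,m,p)$. So
$(\zeta,m)\mapsto(\hat x,m,\hat p)$ is a submersion near
$\{\zeta_0\}\times\Omega$, and $H$ is meromorphic there.

For generic fixed $\zeta$ and varying $m$, the point $(\hat x,m\hat x,\hat p)$
moves along one integral curve of $D$. As $D\tilde h=\lambda y\tilde h$, the
right side of \eqref{eq:H} stays constant. Thus $\partial H/\partial m=0$.
Since $\Omega$ is connected, $H$ defines a single meromorphic germ at
$\zeta_0$, and
\begin{equation}\label{eq:Hh}
H(x,mx,p)=\tilde h(x,m,p)\qquad\text{near } (0,m_0,p_0),
\text{ for every } m_0\in\Omega .
\end{equation}
The identity \eqref{eq:Hh} for one value of $m_0$ determines this germ, because
$(x,m)\mapsto(x,mx)$ is open for $x\neq0$. Hence the germs for different $p_0$
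fit together to a meromorphic function $H$ near $\{0\}\times\bP^1$. By
\eqref{eq:Hh}, $H$ is nonconstant and satisfies $DH=\lambda yH$. This
contradicts Lemma~\ref{lemma:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Combine Lemma~\ref{lemma:X}, Proposition~\ref{prop:M}, and
Proposition~\ref{prop:none} with $\lambda=0$. The germ $M$ is Levi-flat because
it has the same codimension as the foliation defined by $X$.
\end{proof}

By Propositions~\ref{prop:e0} and~\ref{prop:ek}, the Segre defect of $M$ is
neither $0$ nor $2$. It is therefore $1$, that is,
\begin{equation}\label{eq:sigma}
\dim_0\Sigma_0=2 .
\end{equation}

\begin{remark}
In dimension two, a foliation whose graph lies in an analytic set of the
expected dimension has a meromorphic first integral. See \cite{Br12}, where
this is related to earlier results of Kaup and Suzuki. By
Propositions~\ref{prop:M} and~\ref{prop:none}, the corresponding statement
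fails for isolated singularities in dimension three. Note also that $X$ is
tangent to no real-analytic hypersurface, by Corollary~\ref{cor:hyp}.
\end{remark}

\section{Foliations Without First Integrals in \texorpdfstring{$\C^n$}{Cn}}
\label{section:Cn}

Products of $M$ with cones and real lines realize every pair $0<e<k$, but the
new factors bring first integrals of their own. We remove these by twisting the
factors with the function $J$.

\begin{prop}\label{prop:all}
Let $0<e<k$ and $n=k+e$. There is a germ at $0\in\C^n$ of a holomorphic
foliation of codimension $k$ that is tangent to a generic real-analytic germ of
codimension $k$ and Segre defect $e$, and that has no nonconstant meromorphic
first integral.
\end{prop}

\begin{proof}
We keep $X$, $M$, $\sM$, $I$, and $J$ from Section~\ref{section:C3}. Use
coordinates $(z,s,\sigma)\in\C^3\times\C^{k-2}\times\C^{e-1}$, and note that
$e-1\leq k-2$. Choose real numbers $\lambda_1,\dots,\lambda_{k-2}$ that are
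linearly independent over $\Q$. The vector fields
\begin{equation}
\widetilde X=X+y\,(Xx)\sum_{j=1}^{k-2}\lambda_js_j\frac{\partial}{\partial s_j},
\qquad
Y_j=s_j\frac{\partial}{\partial s_j}+\sigma_j\frac{\partial}{\partial\sigma_j}
\quad(1\leq j\leq e-1)
\end{equation}
commute and are generically independent. They define a foliation $\sF$ of
dimension $e$ and codimension $k$.

We first construct the real-analytic set. Let $(w,s',\sigma')$ be coordinates
on a second copy of $\C^n$, and put $S_j=s_j\exp(\lambda_jJ(z,w))$. Define
$\widetilde\sM$ by
\begin{equation}\label{eq:Mtilde}
(z,w)\in\sM,\qquad s_j'\sigma_j=S_j\sigma_j'\quad(1\leq j\leq e-1),\qquad
s_j'=S_j\quad(e\leq j\leq k-2).
\end{equation}
With $S_j$ as coordinates in place of $s_j$, this germ is the product of $\sM$,
of $e-1$ irreducible quadric cones of dimension $3$, and of $\C^{k-1-e}$. So it
is irreducible of dimension $k+2e=2n-k$, and its ideal is generated by $I$ and
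the equations in \eqref{eq:Mtilde}. By \eqref{eq:XJ}, $\widetilde XS_j$ lies in
the ideal generated by $I$. It follows that $\widetilde X$ preserves the ideal
of $\widetilde\sM$, and clearly so does each $Y_j$.

Since $J$ is antisymmetric with real coefficients, $J(z,\bar z)$ is purely
imaginary. Put $\hat s_j=s_j\exp(\lambda_jJ(z,\bar z)/2)$. Setting
$(w,s',\sigma')=(\bar z,\bar s,\bar\sigma)$ in \eqref{eq:Mtilde} gives the
real-analytic germ $\widetilde M$ defined by
\begin{equation}
z\in M,\qquad \Im(\hat s_j\bar\sigma_j)=0\quad(1\leq j\leq e-1),\qquad
\Im\hat s_j=0\quad(e\leq j\leq k-2).
\end{equation}
It has real dimension $2n-k$, so its complexification is $\widetilde\sM$. Thus
$\widetilde M$ is irreducible, and $\sF$ is tangent to it. It is generic,
because $M$ is generic and \eqref{eq:Mtilde} can be solved for $s'$ whenever
all $\sigma_j\neq0$. Its Segre variety at the origin is given by
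$z\in\Sigma_0$ and $s_j=0$ for $j\geq e$. By \eqref{eq:sigma}, this set has
dimension $2+2(e-1)=(n-k)+e$. So the Segre defect is $e$.

Now let $h=A/B$ be a nonzero first integral of $\sF$, with $A$ and $B$
holomorphic. Expand $A$ and $B$ in monomials in $(s,\sigma)$ with coefficients
in $\C\{z\}$, and order the monomials lexicographically. Let
$h_0(z)s^\mu\sigma^\nu$ be the quotient of the lowest term of $A$ by the lowest
term of $B$. Each $Y\in\{\widetilde X,Y_1,\dots,Y_{e-1}\}$ maps
$\C\{z\}\,s^\alpha\sigma^\beta$ into itself. In $B\,YA-A\,YB=0$, take the terms
whose monomial is the product of the two lowest ones. They show that
$h_0s^\mu\sigma^\nu$ is again a first integral, that is,
\begin{equation}
Xh_0=-(\lambda\cdot\mu)\,y\,(Xx)\,h_0,\qquad
\mu_j+\nu_j=0\quad(1\leq j\leq e-1).
\end{equation}
By Proposition~\ref{prop:none}, $h_0$ is a constant $c$ and
$\lambda\cdot\mu=0$. Hence $\mu=0$ and $\nu=0$.

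So the numerator and the denominator of any nonzero first integral have the
same lowest monomial. But $h-c=(A-cB)/B$ is a first integral whose numerator
does not contain the lowest monomial of $B$. Therefore $h=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:e0} and~\ref{prop:ek} show that (1) implies (2). Clearly
(2) implies (3), and (3) implies (4). If (1) fails, then $0<e<k$, and (4) fails
by Proposition~\ref{prop:all}.
\end{proof}

\end{document}
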